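\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Toric degenerations of Rees algebras]{Toric degenerations of Rees algebras of determinantal facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

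\begin{abstract}
We prove that, for every $m\geq 2$, the Rees algebra and the special fiber ring of almost every determinantal facet ideal of an $m\times n$ matrix have no toric degeneration compatible with the grading by columns. In particular, no monomial order gives them a finite SAGBI basis. Moreover, the presentation ideal of the special fiber ring has no prime initial ideal other than itself. In the opposite direction, we construct toric degenerations for the binomial edge ideals of all graphs built from closed graphs by joins and disjoint unions. Their Rees algebras and special fiber rings are normal Cohen--Macaulay domains, and their symbolic and ordinary powers agree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about blow-ups along ideals generated by some of the maximal minors of a generic matrix, and about whether they can be degenerated to toric varieties. Let $I$ be an ideal in a polynomial ring $R$ over a field $\kk$, generated by forms of one degree. The \emph{Rees algebra} $\cR(I)=R[It]$ is the coordinate ring of the graph of the rational map defined by these forms. The \emph{special fiber ring} $\cF(I)$ is the coordinate ring of its image.

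Let $X$ be a generic $m\times n$ matrix. Eisenbud and Huneke showed in \cite{EH83} that the Rees algebra of the ideal $I_m(X)$ of all maximal minors is normal and Cohen--Macaulay. Bruns, Simis, and Trung treated straightening-closed subideals in \cite{BST}. Conca, Herzog, and Valla \cite{CHV} developed a method which has since become standard. One finds a finite SAGBI basis, studies the resulting toric ring, and lifts its equations and its properties back to the Rees algebra.

An arbitrary set of maximal minors generates a \emph{determinantal facet ideal} $J_\Delta$, indexed by a pure simplicial complex $\Delta$ \cite{EHHM}. For $m=2$ these are the binomial edge ideals of \cite{HHHKR}. Almousa, Lin, and Liske \cite{ALL} carried out the SAGBI method for unit interval complexes; for closed graphs see also \cite{ERT,Kumar}. There the natural generators are already a SAGBI basis. Higashitani \cite{Hig}, and Lin and Shen \cite{LS}, went further by adding new elements, and found finite SAGBI bases for the special fiber rings of complete bipartite graphs and of graphs of skew Ferrers diagrams. One may hope to reach every complex in this way, by adding enough elements, by changing the monomial order as in \cite{BC}, or by passing to the valuations and Khovanskii bases of Kaveh and Manon \cite{KM}.

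Our main result is that none of these succeeds. We exhibit a graph $G^*$ on $21$ vertices with the following property. If $G^*$ is an induced subgraph of a link of $\Delta$, then neither $\cR(J_\Delta)$ nor $\cF(J_\Delta)$ has a toric degeneration compatible with the grading by columns. This holds over every field, and it excludes all monomial orders and all labelings at once. For fixed $m$, almost every complex contains $G^*$ in this way. For almost every complex we also prove that no nontrivial weight vector gives a prime initial ideal of the presentation ideal of $\cF(J_\Delta)$. By contrast, every maximal cone of the tropical Grassmannian of lines gives a prime binomial initial ideal \cite{SS}.

The obstruction is a hidden symmetry. The minors indexed by the edges of a triangular prism generate a ring which, in suitable degrees, is fixed by an involution. A valuation with finitely generated associated graded ring must respect this involution, and overlapping prisms impose incompatible conditions. The use of a symmetry to rule out finite SAGBI bases goes back to Robbiano and Sweedler \cite{RS} and to G\"obel \cite{Gob}. The closest earlier result known to us is that of Ilten and Wrobel \cite{IW}, who showed that some coordinate rings of singular rational curves have no finite Khovanskii basis for any homogeneous valuation of full rank.

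We also enlarge the class where the method works. It applies to every graph built from closed graphs by joins and disjoint unions, and so to all cographs. The Rees algebras are then normal and Cohen--Macaulay, and symbolic and ordinary powers agree. Such statements were known for closed graphs \cite{EH20,ERT,Kumar,ALL}. For complete multipartite graphs, Ohtani \cite{Oht} proved the equality of powers, and Wang, Lu, and Wang \cite{WLW} proved that the Rees algebra is Cohen--Macaulay and the special fiber ring is normal. We do not classify the complexes which have a toric degeneration, and we do not exclude degenerations that destroy the grading by columns.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:prism} we study prisms and prove the symmetry statement, Proposition \ref{prop:symmetry}. Section \ref{sec:main} contains the main results, Theorems \ref{thm:explicit} and \ref{thm:almostall}. Joins of closed graphs are treated in Section \ref{sec:joins}; see Theorem \ref{thm:joins} and Corollary \ref{cor:joins}.

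\section{Preliminaries}\label{sec:prelim}

\subsection{Determinantal Facet Ideals}
Throughout, $\kk$ is an arbitrary field, $X$ is an $m\times n$ matrix of indeterminates with $2\leq m\leq n$, and $R=\kk[X]$. We write $[\ba]$ for the maximal minor on a list $\ba$ of $m$ columns.

\begin{definition}
Let $\Delta$ be a pure $(m-1)$-dimensional simplicial complex on $\{1,\dots,n\}$, which we identify with its set of facets.
\begin{enumerate}[(a)]
\item The \emph{determinantal facet ideal} of $\Delta$ is $J_\Delta=([\ba]\mid \ba\in\Delta)$. If $m=2$, then $\Delta$ is a graph $G$, and $J_G$ is its \emph{binomial edge ideal}.
\item For a set $F$ of $m-2$ vertices, the \emph{link} $G_F$ is the graph on the remaining vertices whose edges are the pairs $ij$ with $F\cup\{i,j\}\in\Delta$.
\end{enumerate}
\end{definition}

\begin{notation}
When $F$ is fixed, $[ij]$ denotes the minor on the columns of $F$ followed by the columns $i$ and $j$. Up to a common factor, these are the $2$-minors of a matrix with two rows. Hence $[ij]=-[ji]$, every $3\times3$ matrix of the form $([a_rb_s])$ is singular, and
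\begin{equation}\label{eq:plucker}
[ij][kl]=[ik][jl]-[il][jk].
\end{equation}
\end{notation}

\subsection{Rees Algebras}
Grade $R$ by $\ZZ^n$, giving the entries of column $j$ the degree $e_j$. Together with the degree in $t$, this grades $\cR(J_\Delta)$ by $\ZZ^{n+1}$. The special fiber ring is
\[
\cF(J_\Delta)=\kk\big[\,[\ba]\mid \ba\in\Delta\,\big]\cong\kk[T_\ba\mid\ba\in\Delta]/\cK,
\]
and $\cK$ is its \emph{presentation ideal}. We identify $\cF(J_\Delta)$ with the sum of the components of $\cR(J_\Delta)$ whose degrees lie in the subgroup $\{(d,k)\mid d_1+\dots+d_n=mk\}$. We will use the following standard consequence of Gordan's lemma.

\begin{lemma}\label{lem:veronese}
Let $A$ be a finitely generated $\ZZ^r$-graded $\kk$-algebra, let $L\subseteq\ZZ^r$ be a subgroup, and let $e\in\ZZ^r$. Then $A_L=\bigoplus_{d\in L}A_d$ is a finitely generated algebra, and $\bigoplus_{d\in L}A_{e+d}$ is a finitely generated $A_L$-module.
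\end{lemma}

\subsection{SAGBI Bases and Toric Degenerations}
A subalgebra $A$ of a polynomial ring has a \emph{finite SAGBI basis} for a monomial order if its initial algebra $\inn(A)$ is finitely generated. We work with a more general notion; see \cite{And,KM}.

\begin{definition}\label{def:toric}
Let $A$ be a $\ZZ^r$-graded domain with finite-dimensional components. Let $\nu$ be a valuation on $A$ which is trivial on $\kk$ and takes values in a totally ordered abelian group. We use the convention $\nu(f+g)\geq\min\{\nu(f),\nu(g)\}$. Set
\[
\gr_\nu A=\bigoplus_{d,\gamma}\ \{f\in A_d\mid\nu(f)\geq\gamma\}\big/\{f\in A_d\mid\nu(f)>\gamma\}.
\]
We call $\nu$ \emph{finite} if $\gr_\nu A$ is a finitely generated algebra. We call $\nu$ a \emph{toric degeneration} of $A$ if, in addition, each summand has dimension at most one.
\end{definition}

Thus toric degenerations are always taken with respect to the gradings above. We extend $\nu$ to the fraction field of $A$. Suppose that $\nu$ is a toric degeneration and that $u$ is a quotient of two homogeneous elements of the same degree and value. Then there is a unique $c\in\kk^*$ with $\nu(u-c)>0$, called the \emph{residue} of $u$.

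\begin{example}\label{ex:valuations}
(a) A monomial order defines a valuation $\nu$ on $\cR(J_\Delta)$, where $\nu(f)$ is the negative of the exponent of $\inn(f)$. Its associated graded ring is the initial algebra. So a finite SAGBI basis gives a toric degeneration. The same holds for $\cF(J_\Delta)$.

(b) Let $w\in\mathbb{R}^\Delta$, and let $\inn_w(\cK)$ be the ideal generated by the forms of lowest weight of elements of $\cK$. If this ideal is prime, then the weight filtration on $\cF(J_\Delta)$ comes from a valuation $\nu$ with associated graded ring $\kk[T_\ba\mid \ba\in\Delta]/\inn_w(\cK)$; see \cite{KM}. This valuation is finite. Moreover $\nu([\ba])=w_\ba$, because $T_\ba$ is the only monomial of its degree.
\end{example}

\section{Special fiber rings and prisms}\label{sec:prism}

In this section we find the constraint that a prism in a link of $\Delta$ places on finite valuations. We abbreviate $\cF=\cF(J_\Delta)$.

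\begin{definition}
A \emph{capped prism} $(a_1,a_2,a_3;b_1,b_2,b_3;p)$ in a graph consists of seven distinct vertices such that $a_1a_2a_3$ and $b_1b_2b_3$ are triangles, $a_rb_s$ is an edge if and only if $r=s$, and $p$ is adjacent to the other six vertices.
\end{definition}

\begin{notation}\label{not:prism}
Fix a capped prism in a link $G_F$. Set
\[
\delta=\sum_{r=1}^3(e_{a_r}+e_{b_r})+3\sum_{j\in F}e_j,\qquad B=\bigoplus_{k\geq0}\cF_{k\delta}.
\]
Let $\sigma$ be the automorphism of $R$ which exchanges the columns $a_r$ and $b_r$ for $r=1,2,3$. Let $\tau$ be the involution of the ring $\bigoplus_kR_{k\delta}$ which acts on $R_{k\delta}$ as $(-1)^k\sigma$. Finally, write $N_{rs}=[a_rb_s]$ and
\[
g=N_{13}N_{21}N_{32},\qquad \bar g=N_{12}N_{23}N_{31},\qquad \alpha=[a_1p][a_2p][a_3p].
\]
\end{notation}

The elements $g$ and $\bar g$ have degree $\delta$, but they are products of minors which are not generators of $J_\Delta$. The next lemma describes their relation to $\cF$.

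\begin{lemma}\label{lem:prism}
Adopt Notation \ref{not:prism}.
\begin{enumerate}[(a)]
\item The involution $\tau$ fixes $B$ pointwise and exchanges $g$ and $\bar g$.
\item Both $g+\bar g$ and $g\bar g$ lie in $B$. Hence $C=B+Bg$ is a ring stable under $\tau$.
\item We have $\alpha C\subseteq\cF$.
\item The element $z=[a_1a_2][a_3b_2][b_1b_3]$ lies in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A product of generators of $\cF$ of degree $k\delta$ has $3k$ factors. Each column of $F$ occurs $3k$ times, and hence occurs in every factor. Up to sign, the product is therefore
\[
\prod_r[a_rb_r]^{h_r}\prod_{r<s}[a_ra_s]^{u_{rs}}[b_rb_s]^{v_{rs}}.
\]
The degrees in the columns $a_r$ and $b_r$ give $u_{12}+u_{13}=k-h_1=v_{12}+v_{13}$ and two similar equations. These force $u_{rs}=v_{rs}$. Adding them shows that $h_1+h_2+h_3\equiv k\pmod 2$. So $\sigma$ multiplies the product by $(-1)^k$, and $\tau$ fixes it. Since $\sigma(N_{rs})=-N_{sr}$, we also have $\tau(g)=\bar g$.

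(b) By \eqref{eq:plucker}, $N_{rs}N_{sr}=N_{rr}N_{ss}-[a_ra_s][b_rb_s]$ lies in $\cF$. The product of these three elements is $g\bar g$. Expanding $\det(N_{rs})=0$ gives
\[
g+\bar g=N_{11}N_{23}N_{32}+N_{22}N_{13}N_{31}+N_{33}N_{12}N_{21}-N_{11}N_{22}N_{33}\in\cF.
\]

(c) For $r\neq s$, relation \eqref{eq:plucker} gives
\[
N_{rs}[a_sp]=[a_ra_s][b_sp]+[a_rp][a_sb_s]\in\cF.
\]
The product of three of these elements is $\alpha g$.

(d) We have $[a_1a_2][b_1b_3]=N_{11}N_{23}-N_{13}N_{21}$, so $z=N_{11}N_{23}N_{32}-g$.
\end{proof}

\begin{cor}\label{cor:nonnormal}
If a link of $\Delta$ contains a capped prism, then neither $\cF(J_\Delta)$ nor $\cR(J_\Delta)$ is normal.
\end{cor}

\begin{proof}
By Lemma \ref{lem:prism}, $g$ is integral over $\cF$ and lies in its fraction field. Distinct maximal minors are non-associate irreducible polynomials, so $\tau(g)=\bar g\neq g$. Thus $g\notin\cF$. Since $(J_\Delta^3)_\delta=\cF_\delta$, the element $gt^3$ shows in the same way that $\cR(J_\Delta)$ is not normal.
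\end{proof}

By Lemma \ref{lem:prism}(c), every valuation on $\cF$ extends to $C$. We now prove the main statement of this section.

\begin{prop}\label{prop:symmetry}
Adopt Notation \ref{not:prism}, and let $\nu$ be a finite valuation on $\cF$. Then $\nu(\tau f)=\nu(f)$ for every nonzero homogeneous $f\in C$. If $\nu$ is a toric degeneration, then $\tau f/f$ has residue $\pm1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:veronese} to $\gr_\nu\cF$. It shows that $\gr_\nu B$ is Noetherian and that
\[
M=\bigoplus_k(\gr_\nu\cF)_{\deg\alpha+k\delta}
\]
is a finitely generated $\gr_\nu B$-module. Multiplication by $\alpha$ embeds $\gr_\nu C$ in $M$. Hence there are homogeneous $c_1,\dots,c_q\in C$ whose classes generate $\gr_\nu C$ as a $\gr_\nu B$-module.

Every homogeneous $f\in C$ can be written as
\[
f=\sum_i\beta_ic_i,\qquad \beta_i\in B,\qquad \nu(\beta_ic_i)\geq\nu(f).
\]
Indeed, we may repeatedly subtract such a sum to raise the value of $f$. The process stops because $\nu$ takes finitely many values on a finite-dimensional space.

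Let $\gamma$ be the least of the elements $\nu(\tau c_i)-\nu(c_i)$. Since $\tau$ fixes each $\beta_i$, we get
\begin{equation}\label{eq:gamma}
\nu(\tau f)\geq\nu(f)+\gamma\qquad\text{for all homogeneous }f\in C.
\end{equation}
Apply \eqref{eq:gamma} to $f=c_i^2$, where $c_i$ attains the minimum. This gives $2\gamma\geq\gamma$, so $\gamma\geq0$. Now \eqref{eq:gamma} for $f$ and for $\tau f$ gives $\nu(\tau f)=\nu(f)$.

Suppose that $\nu$ is a toric degeneration, and let $c$ be the residue of $\tau f/f$. Then $\nu(\tau f-cf)>\nu(f)$. Applying $\tau$ gives $\nu(f-c\,\tau f)>\nu(f)$. Therefore $\nu((1-c^2)f)>\nu(f)$, and $c^2=1$.
\end{proof}

\begin{example}
Let $G$ be the complete graph on seven vertices with the edges $12$, $14$, $26$, $34$, $35$, $56$ removed. Then $(1,3,6;5,2,4;7)$ is a capped prism, with $g=\pm[14][26][35]$ and $\bar g=\pm[12][34][56]$. These have different initial monomials for a diagonal order. So $\cF(J_G)$ has no finite SAGBI basis for such an order.
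\end{example}

To exclude all valuations at once, we compare two prisms which differ in one vertex. For distinct vertices $i,j,k,l$ of $G_F$, define the cross ratio
\[
\lambda(i,j,k,l)=\frac{[il][jk]}{[ik][jl]}.
\]

\begin{lemma}\label{lem:cross}
Suppose that $i\neq j$ and that both $(i,k,l;b_1,b_2,b_3;p)$ and $(j,k,l;b_1,b_2,b_3;p)$ are capped prisms in $G_F$. Then $\lambda(i,j,k,l)$ has value $0$ for every finite valuation on $\cF$. It has residue $\pm1$ for every toric degeneration of $\cF$.
\end{lemma}

\begin{proof}
For the element $z$ of Lemma \ref{lem:prism}(d), we have
\[
\frac{\tau z}{z}=-\frac{[a_1a_3]}{[a_1a_2]}\cdot\frac{[b_1b_2][b_3a_2]}{[b_1b_3][a_3b_2]}.
\]
The last fraction does not involve $a_1$. So $\lambda(i,j,k,l)$ is the quotient of these expressions for the two prisms. Now apply Proposition \ref{prop:symmetry} to each prism.
\end{proof}

\section{Rees algebras without toric degenerations}\label{sec:main}

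We now arrange enough prisms to make the conditions of Lemma \ref{lem:cross} contradictory. We then show that almost every complex contains such an arrangement.

\begin{definition}
Let $U=\{1,\dots,5\}$, and let $\mathcal{A}$ be the family of the $16$ subsets of $U$ of size $1$, $2$, or $5$. The graph $G^*$ has vertex set $U\sqcup\mathcal{A}$. Both $U$ and $\mathcal{A}$ are cliques, and $i\in U$ is adjacent to $S\in\mathcal{A}$ if and only if $i\in S$.
\end{definition}

\begin{thm}\label{thm:explicit}
Suppose that $G^*$ is an induced subgraph of a link of $\Delta$. Then neither $\cR(J_\Delta)$ nor $\cF(J_\Delta)$ has a toric degeneration. In particular, neither has a finite SAGBI basis for any monomial order.
\end{thm}

\begin{proof}
By Lemma \ref{lem:veronese}, applied to the associated graded ring, a toric degeneration of $\cR(J_\Delta)$ restricts to one of $\cF(J_\Delta)$. So suppose that $\nu$ is a toric degeneration of $\cF(J_\Delta)$.

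Let $i,j,k,l\in U$ be distinct. The hypothesis of Lemma \ref{lem:cross} holds with
\[
b_1=\{i,j\},\qquad b_2=\{k\},\qquad b_3=\{l\},\qquad p=U.
\]
Hence every cross ratio of four elements of $U$ has value $0$ and residue $\pm1$. By \eqref{eq:plucker},
\[
1-\lambda(i,j,k,l)=\lambda(i,l,k,j),
\]
and the right-hand side has value $0$. So no cross ratio has residue $1$. It follows that $-1\neq1$ in $\kk$ and that all these residues equal $-1$. This contradicts the identity
\[
\lambda(1,2,3,4)\,\lambda(1,2,4,5)=\lambda(1,2,3,5).
\]
The last assertion follows from Example \ref{ex:valuations}(a).
\end{proof}

\begin{example}
If the characteristic of $\kk$ is not $3$, ten vertices suffice. Take the subgraph of $G^*$ induced on
\[
1,\ 2,\ 3,\ 4,\ \{2\},\ \{3\},\ \{4\},\ \{1,2\},\ \{1,3\},\ U.
\]
Lemma \ref{lem:cross} applies to $\lambda(1,2,3,4)$ and to $\lambda(1,3,2,4)$. Their inverses add up to $1$, and $\pm1\pm1=1$ is possible only in characteristic $3$.

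Both this graph and $G^*$ are covered by two cliques. Listing one clique before the other shows that they are weakly closed in the sense of Matsuda \cite{Mat}. So the SAGBI method already fails for this familiar enlargement of the class of closed graphs.
\end{example}

Fix $m$. A property holds for \emph{almost every} complex if the proportion of the $2^{\binom nm}$ choices of $\Delta$ which have it tends to $1$ as $n\to\infty$.

\begin{definition}
The complex $\Delta$ is \emph{saturated} if the following holds for every set $W$ of at most $3m+19$ vertices and every family $\mathcal{E}$ of $(m-1)$-subsets of $W$. There is a vertex $v\notin W$ such that an $(m-1)$-subset $\br\subseteq W$ satisfies $\br\cup\{v\}\in\Delta$ exactly when $\br\in\mathcal{E}$.
\end{definition}

By adding one vertex at a time, we can extend a small induced subcomplex of a saturated complex in any prescribed way. All the extensions used below have at most $3m+19$ vertices.

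\begin{lemma}\label{lem:saturated}
Almost every complex is saturated.
\end{lemma}

\begin{proof}
Put $N=3m+19$ and $K=2^N$. For given $W$ and $\mathcal{E}$, the vertices outside $W$ satisfy the condition independently, each with probability at least $2^{-K}$. So the probability that $\Delta$ is not saturated is at most $(n+1)^N2^K(1-2^{-K})^{n-N}$, which tends to $0$.
\end{proof}

The next lemma concerns all finite valuations, whether or not they are toric.

\begin{lemma}\label{lem:linear}
Let $\Delta$ be saturated, and let $\nu$ be a finite valuation on $\cF(J_\Delta)$. Then there are $\omega_0,\omega_1,\dots,\omega_n$ in the value group such that
\[
\nu([\ba])=\omega_0+\sum_{i\in\ba}\omega_i\qquad\text{for all }\ba\in\Delta.
\]
\end{lemma}

\begin{proof}
Let $i\neq j$. Call an $(m-1)$-set $\br$ \emph{admissible} if $\br\cup\{i\}$ and $\br\cup\{j\}$ are facets. In that case put
\[
\theta_\br(i,j)=\nu([\br,i])-\nu([\br,j]).
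\]
Admissible sets exist by saturation. We claim that $\theta_\br(i,j)$ does not depend on $\br$.

First let $\br=F\cup\{k\}$ and $\br'=F\cup\{l\}$ be admissible, with $F\cup\{k,l\}\in\Delta$. Then $ikl$ and $jkl$ are triangles of $G_F$. By saturation there are vertices $b_1,b_2,b_3,p$ as in Lemma \ref{lem:cross}. Hence $\nu(\lambda(i,j,k,l))=0$, which says that $\theta_\br(i,j)=\theta_{\br'}(i,j)$.

Now let $\br$ and $\br'$ be any two admissible sets. Choose a set $Q$ of $m-1$ further vertices such that every $m$-subset of $\br\cup\br'\cup\{i,j\}\cup Q$ meeting $Q$ is a facet. Replace the elements of $\br$ by those of $Q$, one at a time. The previous paragraph applies at each step, so $\theta_\br(i,j)=\theta_Q(i,j)$. The same holds for $\br'$, and the claim follows.

Write $\theta(i,j)$ for the common value. Using one set $\br$ which forms a facet with each of $i$, $j$, and $k$, we get $\theta(i,j)+\theta(j,k)=\theta(i,k)$. Thus $\theta(i,j)=\omega_i-\omega_j$ for suitable $\omega_1,\dots,\omega_n$. Consequently $\nu([\ba])-\sum_{i\in\ba}\omega_i$ takes the same value on two facets which share $m-1$ vertices. Any two facets are connected by a chain of such steps: pass through a set of $m$ further vertices, chosen in the same way as $Q$. This proves the lemma.
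\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{thm:almostall}
Fix $m\geq2$. For almost every pure $(m-1)$-dimensional complex $\Delta$, the following hold over every field.
\begin{enumerate}[(i)]
\item Neither $\cR(J_\Delta)$ nor $\cF(J_\Delta)$ has a toric degeneration, and neither has a finite SAGBI basis for any monomial order.
\item If $w\in\mathbb{R}^\Delta$ and $\inn_w(\cK)$ is prime, then $\inn_w(\cK)=\cK$.
\item Neither $\cR(J_\Delta)$ nor $\cF(J_\Delta)$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:saturated}, we may assume that $\Delta$ is saturated. Choosing $m-2+21$ vertices one at a time, we find $G^*$ as an induced subgraph of a link. So (i) follows from Theorem \ref{thm:explicit}, and (iii) follows from Corollary \ref{cor:nonnormal}.

If $\inn_w(\cK)$ is prime, then Example \ref{ex:valuations}(b) and Lemma \ref{lem:linear} give $w_\ba=\omega_0+\sum_{i\in\ba}\omega_i$. The ideal $\cK$ is homogeneous for the grading by columns, and hence for $w$. This proves (ii).
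\end{proof}

\section{Rees algebras of joins of closed graphs}\label{sec:joins}

The goal of this section is to construct toric degenerations for a class of binomial edge ideals containing those of closed graphs and of cographs. Let $m=2$ and write $[ij]=x_iy_j-x_jy_i$. We use the lexicographic order with $x_1>\dots>x_n>y_1>\dots>y_n$.

A graph on $\{1,\dots,n\}$ is \emph{closed} if, whenever $ij$ is an edge and $i\leq i'<j'\leq j$, the pair $i'j'$ is an edge. In this case $\inn(J_G)$ is generated by the monomials $x_iy_j$, where $ij$ is an edge and $i<j$. For every graph $G$, the ideal $J_G$ is radical. See \cite{HHHKR} for both facts.

\begin{definition}
The \emph{join} of two graphs is obtained from their disjoint union by adding all edges between them. Let $\cG$ be the smallest class of labeled graphs which contains the closed graphs and is stable under joins and disjoint unions. In both operations, the vertices of the first graph are labeled before those of the second.
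\end{definition}

The graphs built in this way from single vertices are the \emph{cographs}, that is, the graphs with no induced path on four vertices.

\begin{notation}\label{not:words}
Let $\mu=\prod_i x_i^{u_i}y_i^{v_i}$ be a monomial.
\begin{enumerate}[(i)]
\item Let $\kappa_G(\mu)$ be the largest $k$ such that $\mu\in\p^k$ for every ideal $\p\supseteq\inn(J_G)$ generated by variables.
\item Write $\mu$ as the word $y_1^{v_1}x_1^{u_1}y_2^{v_2}x_2^{u_2}\cdots$. Match its letters as parentheses, with $x$ opening and $y$ closing. Let $c(\mu)$ be the number of matched pairs. A letter $x_i$ precedes a letter $y_j$ exactly when $i<j$, and the unmatched letters read $y\cdots yx\cdots x$.
\item A \emph{chord} is a minor $[ij]$. A \emph{leg} at the vertex $i$ is an expression $\ell(i)=\xi x_i+\eta y_i$, and the pair of coefficients $(\xi,\eta)$ is its \emph{label}. A \emph{diagram} is a product of chords and legs.
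\end{enumerate}
\end{notation}

Besides \eqref{eq:plucker}, diagrams satisfy the following relation, in which all three legs have the same label:
\begin{equation}\label{eq:leg}
[ij]\,\ell(k)=[ik]\,\ell(j)-[jk]\,\ell(i).
\end{equation}
We also have
\begin{equation}\label{eq:c}
\kappa_G(\mu)\leq c(\mu).
\end{equation}
To see this, let $r$ be the index of the last unmatched $y$, or let $r=1$ if there is none. The ideal $(x_i\mid i<r)+(y_j\mid j>r)$ contains $\inn(I_2(X))$, and hence $\inn(J_G)$. It contains exactly one letter of each matched pair and no unmatched letter.

\begin{lemma}\label{lem:diagram}
Let $G\in\cG$, and let $\mu$ be a monomial. There is a product $D$ of $c(\mu)$ chords with the following properties.
\begin{enumerate}[(a)]
\item The initial monomial of $D$ is the product of the matched letters of $\mu$.
\item Multiply $D$ by one leg, with an indeterminate label, at the vertex of each unmatched letter. The result is an integer combination of diagrams, each of which has legs with the same labels and has $c(\mu)$ chords, at least $\kappa_G(\mu)$ of them edges of $G$.
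\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $G$ is closed. Form a bipartite graph on the letters of $\mu$ by joining a letter $x_i$ to a later letter $y_j$ when $ij$ is an edge of $G$. A minimal vertex cover contains all or none of the copies of each variable. Together with the variables not dividing $\mu$, it generates an ideal containing $\inn(J_G)$. So it has at least $\kappa_G(\mu)$ elements. By K\"onig's theorem, there are $\kappa_G(\mu)$ disjoint pairs of letters $(x_i,y_j)$ with $i<j$ and $ij$ an edge.

We modify this set of pairs by two moves. If an unused $x$ precedes an unused $y$, we add this pair. If an unused letter lies between the two letters of a pair, we substitute it for the letter of the same kind. Since $G$ is closed, the second move turns edges into edges. The first move increases the number of pairs and the second shortens a pair, so the process stops. At that point no pair encloses an unused letter, and the unused letters read $y\cdots yx\cdots x$. So they are exactly the unmatched letters of $\mu$. We take $D$ to be the product of the chords of the pairs.

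Now let $G$ be the join or the disjoint union of $G_1,G_2\in\cG$, and argue by induction. Write $\mu=\mu_1\mu_2$ accordingly, and put $c_r=c(\mu_r)$ and $\kappa_r=\kappa_{G_r}(\mu_r)$. The matching of $\mu$ consists of the matchings of $\mu_1$ and $\mu_2$, together with $e$ further pairs. These give $e$ \emph{cross chords} from $G_1$ to $G_2$. Let $D$ be the product of the cross chords and the products $D_1,D_2$ given by induction. Then (a) holds.

A cross chord $[ij]$ may be regarded as a leg at $i$ whose label consists of the coordinates of $j$, or the other way around. Apply (b) for $G_1$, regarding the cross chords as legs in $G_1$. On the side of $G_2$, this changes only the labels. So we may next apply (b) for $G_2$ to each resulting diagram, and this leaves the chords inside $G_1$ unchanged. We obtain diagrams with $e$ cross chords and with $c_r$ chords inside $G_r$. The number $b_r$ of chords inside $G_r$ which are not edges satisfies $b_r\leq c_r-\kappa_r$.

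If $G$ is the disjoint union, then $\inn(J_G)=\inn(J_{G_1})+\inn(J_{G_2})$. Thus $\kappa_G(\mu)\leq\kappa_1+\kappa_2$, and we are done.

Let $G$ be the join, so that every cross chord is an edge. Consider one of our diagrams. By symmetry, assume that $b_1\geq b_2$. Let $s_2$ be the number of legs in $G_2$, not counting cross chords. Pair as many as possible of the $b_1$ non-edges inside $G_1$ with distinct chords inside $G_2$ or legs in $G_2$, using the $b_2$ non-edges first. Apply \eqref{eq:plucker} or \eqref{eq:leg} to each pair. All the chords involved become cross chords, so each resulting diagram has $\max\{0,\,b_1-c_2-s_2\}$ chords which are not edges.

If this number is $0$, we are done by \eqref{eq:c}. Otherwise the number of edges is
\[
(c_1+c_2+e)-(b_1-c_2-s_2)\ \geq\ \kappa_1+(2c_2+e+s_2)\ =\ \kappa_1+\deg\mu_2.
\]
Let $\mathfrak{m}_2$ be the ideal generated by the variables of $G_2$. Then $J_G\subseteq J_{G_1}+\mathfrak{m}_2$, so $\inn(J_G)\subseteq\inn(J_{G_1})+\mathfrak{m}_2$. Hence $\kappa_G(\mu)\leq\kappa_1+\deg\mu_2$, and the proof is complete.
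\end{proof}

The first step of the next proof is Sullivant's comparison of symbolic powers with initial ideals \cite{Sul}. Ene and Herzog \cite{EH20} used it to treat closed graphs.

\begin{thm}\label{thm:joins}
Let $G\in\cG$ and $k\geq0$. Then $J_G^{(k)}=J_G^k$, and $\inn(J_G^k)$ is spanned by the monomials $\mu$ with $\kappa_G(\mu)\geq k$.
\end{thm}

\begin{proof}
Let $0\neq f\in J_G^{(k)}$ and $\mu=\inn(f)$. Suppose that $\mu\notin\p^k$ for some ideal $\p\supseteq\inn(J_G)$ generated by variables. Write $\mu=\mu'\mu''$, where $\mu'$ collects the variables in $\p$. Apply to $f$ the divided power derivative with respect to $\mu'$. This operator has order less than $k$, so the result lies in every minimal prime of $J_G$, and hence in $J_G$. Its initial monomial is $\mu''\notin\p$, a contradiction. Therefore $\kappa_G(\mu)\geq k$.

Conversely, let $\kappa_G(\mu)\geq k$. In Lemma \ref{lem:diagram}, specialize the labels so that each leg becomes its unmatched letter. This gives an element of $J_G^k$ with initial monomial $\mu$. So $J_G^k\subseteq J_G^{(k)}$ have the same initial ideal, and they are equal.
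\end{proof}

\begin{cor}\label{cor:joins}
Let $G$ be built from closed graphs by joins and disjoint unions; for instance, let $G$ be a cograph. Then the following hold.
\begin{enumerate}[(i)]
\item Both $\cR(J_G)$ and $\cF(J_G)$ have finite SAGBI bases, and their initial algebras are normal affine semigroup rings.
\item Both are normal Cohen--Macaulay domains. They have rational singularities in characteristic zero, and they are $F$-rational in positive characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
The condition $\kappa_G(\mu)\geq k$ is a finite system of homogeneous linear inequalities, with integer coefficients, in the exponent of $\mu t^k$. By Theorem \ref{thm:joins}, $\inn(\cR(J_G))$ is therefore spanned by the lattice points of a rational polyhedral cone. Adding the equation $\deg\mu=2k$ gives the same conclusion for $\inn(\cF(J_G))$. This proves (i). Statement (ii) follows from \cite[Corollary 2.3]{CHV}, which transfers these properties from a finitely generated normal initial algebra to the algebra itself.
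\end{proof}

\begin{example}
The complete bipartite graph $K_{2,3}$ is the example given in \cite{ALL} of a graph whose binomial edge ideal is not of fiber type. It is a join of two graphs without edges, so Corollary \ref{cor:joins} applies to it. Thus a normal toric degeneration can exist even when the Rees algebra has equations beyond those of the symmetric algebra and the special fiber ring.
\end{example}

\end{document}
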